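# Convergence rates and a universal bound for the macroscopic spectrum of nilpotent covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vernicos proved that the rescaled Dirichlet eigenvalues of large balls in the universal cover of a nilmanifold converge. We prove convergence with a power rate, uniformly in the index of the eigenvalue, on every normal cover of polynomial growth. For the three-dimensional Heisenberg group the exponent is 2/3, and this is optimal for $C^2$ metrics. For Carnot groups of step $s$ we obtain the exponent $1/(3+\log_2 s)$. We also prove a sharp metric-independent upper bound for the first limit eigenvalue and determine the equality case.

## 1. Introduction

### Setting

Let $X$ be a connected noncompact normal cover of a closed manifold with a $C^2$ Riemannian metric. Assume that $X$ has polynomial volume growth. By Gromov's theorem, the deck group has a torsion-free nilpotent subgroup $\Gamma$ of finite index. Put $M=\Gamma\backslash X$ and fix $o\in X$.

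The group $\Gamma$ is a lattice in a simply connected nilpotent Lie group $G$, of step $s$. Let $G_j$ be the lower central series and $\Gamma_j=\Gamma\cap G_j$. Write $g\mapsto\bar g$ for the projection to $V=G/G_2$, and put $m=\dim V$. The space $V$ carries two norms.

* The *stable norm* is determined by $\|v\|_{\rm st}=\lim_k k^{-1}\min\{d(o,\gamma o):\bar\gamma=kv\}$ for $v\in\bar\Gamma$.
* Let $H:X\to V$ be harmonic with $H(\gamma x)=\bar\gamma+H(x)$. The *Albanese norm* is dual to $|\xi|^2=\frac1{\operatorname{vol}M}\int_M|d(\xi\circ H)|^2$.

Let $G_\infty$ be the associated graded group, whose first layer is $V$. We call $G$ *Carnot* if $G\cong G_\infty$. Let $N$ be the Carnot–Carathéodory distance from the identity in $G_\infty$ defined by the stable norm, and let $B_\infty=\{N<1\}$. For an Albanese-orthonormal basis $Y_1,\dots,Y_m$ of $V$, put $L_\infty=-\sum Y_i^2$. Its Dirichlet eigenvalues $\lambda_k^\infty$ on $B_\infty$ form the *macroscopic spectrum*.

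### Previous results

For universal covers of nilmanifolds, Vernicos [V] proved
$$\rho^2\lambda_k(B(o,\rho))\to\lambda_k^\infty,\qquad \lambda_1^\infty\le\lambda_1(\mathrm{Alb}).$$
Here $\lambda_1(\mathrm{Alb})$ is the first eigenvalue of $L_\infty$ on the Carnot–Carathéodory unit ball of the Albanese norm. Equality forces the two norms to coincide. His theorem gives no rate. His bound is independent of the metric for tori and for the Heisenberg group $\mathbb H_3$, but in general it involves the Albanese torus.

For periodic operators on $C^{1,1}$ or convex Euclidean domains, Kenig, Lin and Shen [KLS] proved a relative eigenvalue error $O(\varepsilon\lambda_k^{1/2})$. Together with Burago's theorem [Bu], this essentially gives the rate $1/\rho$ for tori and fixed $k$. I know of no earlier spectral rate for these balls when $G$ is nonabelian.

For distances, Breuillard and Le Donne [BL] quantified Pansu's theorem. They obtained the exponent $1/s$ for left-invariant metrics and $2/(3s)$ for word metrics with $s>2$. The latter was improved to $1/s$ in [Gi]. They also indicated that their method gives $1/(2s)$ for periodic Riemannian metrics. The left-invariant bound is refined in [LNT], by an exponent that can still equal $1/s$. For word metrics on Heisenberg groups the error is bounded [Kr, T].

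### New results

Put
$$\beta_s=\Big(1+\sum_{i=1}^{\lfloor\log_2s\rfloor}\frac{2^i}{2^i-1}\Big)^{-1}>\frac1{3+\log_2s},$$
and choose $\alpha>0$ as follows.

| $G$ | $\alpha$ |
|---|---|
| abelian | $1$ |
| $\mathbb H_3$ | $2/3$ |
| $\mathbb H_{2n+1}$ | $1/2$ |
| Carnot | any $\alpha<\beta_s$ |
| arbitrary | any $\alpha<\min(\beta_s,1/s)$ |

**Theorem 1 (rate).** There is $C$ such that, for all $x\in X$, $\rho\ge1$ and $k\ge1$,
$$\left|\frac{\lambda_k^\infty}{\rho^2\lambda_k(B(x,\rho))}-1\right|\le C\left(\rho^{-\alpha}+\lambda_k^\infty\rho^{-2\alpha}\right).$$
If $s\le2$, the last term can be replaced by $\lambda_k^\infty\rho^{-2}$.

For tori the relative error is therefore $O(\varepsilon+\varepsilon^2\lambda_k^\infty)$, with $\varepsilon=1/\rho$. This is smaller than $\varepsilon(\lambda_k^\infty)^{1/2}$ throughout the range $1\ll\lambda_k^\infty\ll\varepsilon^{-2}$.

**Theorem 2 (optimality).** Write $e(\rho)=\rho^2\lambda_1(B(o,\rho))-\lambda_1^\infty$.

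(a) On every such cover of dimension at least 2, there are a smooth periodic metric and a base point for which $e(\rho)\ne o(1/\rho)$.

(b) On $\mathbb H_3\times S^1$ there is an $\mathbb H_3$-invariant $C^2$ metric with $e(\rho)\ge c\rho^{-2/3}(\log\rho)^{-3}$ for all large $\rho$. There is also an invariant $C^\infty$ metric with $\rho\,e(\rho)\to\infty$.

So the first two exponents in the table are optimal in our setting. I do not claim optimality of the others, or of $2/3$ among $C^\infty$ metrics.

Let $F_{m,s}$ be the free nilpotent Lie group of rank $m$ and step $s$, with Euclidean first layer. Let $\Lambda(m,s)$ be the first Dirichlet eigenvalue of its sub-Laplacian on its unit ball.

**Theorem 3 (universal bound).** We have $\lambda_1^\infty\le\Lambda(m,s)$. Equality holds if and only if $G\cong F_{m,s}$ and the stable and Albanese norms coincide.

Left-invariant metrics on $F_{m,s}$ attain this bound.

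Theorem 1 rests on two further results. The first is a homogenization theorem that requires no boundary regularity. We write $\nu_k=1/\lambda_k$.

**Theorem 4.** There are a $\Gamma$-equivariant $C^1$ map $\Phi:X\to G$, lifts $E_i\in\mathfrak g$ of the $Y_i$, and a constant $C$ with the following property. Use the operator $L=-\sum_{i\le m}E_i^2$ on $G$, and let $\Omega^+$ denote the sub-Riemannian $C$-neighbourhood of $\Omega$. For all nonempty bounded open sets $U\subset X$ and $\Omega\subset G$, and all $k$,
$$\Phi^{-1}(\Omega^+)\subset U\ \Longrightarrow\ \nu_k(\Omega)\le\nu_k(U)+C,$$
$$\Phi(U)^+\subset\Omega\ \Longrightarrow\ \nu_k(U)\le\nu_k(\Omega)+C.$$

An *orbit length* is a function $f(\gamma)=d(y,\gamma y)$ arising from a proper cocompact isometric action of $\Gamma$ on a proper geodesic space. It defines a stable norm as above.

**Theorem 5.** Two orbit lengths with the same stable norm satisfy $|f-f'|\le C(1+f)^{1-\alpha}$. This holds for every $G$ with any $\alpha<\beta_s$. It also holds with the exponents in the first three rows of the table, for those groups.

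In particular, for Carnot groups, the exponents of order $1/s$ in Pansu's theorem improve to order $1/\log s$. This includes word metrics.

## 2. Standard facts

Constants $c,C>0$ may change from line to line. Use exponential coordinates $g_a$ for a basis adapted to the lower central series. Give $g_a$ the weight $w_a$ of its layer. Degrees of polynomials are weighted degrees.

**(F1)** [Bu, CS] An orbit length satisfies $\|\bar g\|_{\rm st}\le f(g)$. Every $v\in\bar\Gamma$ equals $\bar h$ for some $h\in\Gamma$ with $f(h)\le\|v\|_{\rm st}+C$. This is Burago's theorem applied to the quotient by $\Gamma_2$.

**(F2)** [Gu] Orbit lengths, and left-invariant geodesic distances from the identity, satisfy $1+f(g)\asymp1+\max_a|g_a|^{1/w_a}$.

**(F3)** Let $L=-\sum E_i^2$ be a sub-Laplacian on a simply connected nilpotent group. Then $\|E_{i_1}\cdots E_{i_j}u\|_2\le C_j\|L^{j/2}u\|_2$ [ERS]. The operator $\cos(t\sqrt L)$ enlarges supports by at most $|t|$ in the sub-Riemannian distance [S].

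**(F4)** [Bo, CG] On a bounded connected open subset of a Carnot group, the Dirichlet sub-Laplacian has discrete positive spectrum. The first eigenvalue is simple and has a smooth positive eigenfunction.

Write $\nabla u=(E_iu)_{i\le m}$, and let $\|\cdot\|$ denote the $L^2$ norm. If $u>0$ and $Lu=\lambda u$ on an open set $W$, integration by parts gives
$$\|\nabla\varphi\|^2-\lambda\|\varphi\|^2=\int u^2|\nabla(\varphi/u)|^2\qquad(\varphi\in C_c^\infty(W)).\tag{1}$$

We use the min–max principle in the following form. Let $\mathcal A$ be a linear map between the test functions of two Dirichlet problems, with energies $\mathcal E$ and $\mathcal E'$. Suppose that $\mathcal E'(\mathcal Au)\le(1+\varepsilon)\mathcal E(u)$ and $\|\mathcal Au\|^2\ge\|u\|^2-b\,\mathcal E(u)$. Then
$$\nu_k\le(1+\varepsilon)\nu_k'+b.\tag{2}$$
Indeed, take a $k$-dimensional space on which $\|u\|^2\ge t\,\mathcal E(u)$ with $t>b$. On it, $\mathcal A$ is injective and $(1+\varepsilon)\|\mathcal Au\|^2\ge(t-b)\mathcal E'(\mathcal Au)$.

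## 3. Proof of Theorem 4

We construct maps between functions on $X$ and on $G$, in both directions, that have bounded propagation and do not increase energy. Normalize the measures so that $M$ and $\Gamma\backslash G$ have volume 1.

### An exact averaging kernel

The next lemma is a nilpotent analogue of polynomial reproduction by B-splines.

**Lemma 6.** There is $\psi\in C_c^\infty(G)$ with $\psi\ge0$, $\int\psi=1$ and $\int\bar g\,\psi(g)\,dg=0$, such that
$$\sum_{\gamma\in\Gamma}(p\psi)(y\gamma z)=\int_Gp\psi$$
for all $y,z\in G$ and all polynomials $p$ of degree at most $s$.

*Proof.* Call a bounded compactly supported function $\phi$ *flat* if $\sum_\gamma\phi(y\gamma z)=\int\phi$ for all $y,z$. Flatness is preserved by convolution, on either side, with any bounded compactly supported function.

Choose the adapted basis so that its vectors of weight $j$ project to a basis of the lattice $\Gamma_j/\Gamma_{j+1}$. Let $F=\{g:0\le g_a<1\text{ for all }a\}$. Left multiplication by an element of $G_j$ fixes the coordinates of weight below $j$ and translates those of weight $j$. All conjugates of $\Gamma$ induce the same lattice in $G_j/G_{j+1}$. Working layer by layer, we see that every orbit of every conjugate of $\Gamma$ meets $F$ exactly once. Thus $1_F$ is flat.

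Take $\psi=1_F^{*(s+1)}*\chi$, where $\chi$ is a smooth compactly supported probability density chosen to make $\int\bar g\,\psi=0$. By the Campbell–Hausdorff formula, $p(g_0\cdots g_sh)$ is a sum of products $p_0(g_0)\cdots p_s(g_s)q(h)$ of total degree at most $s$. In each product some $p_i$ is constant. So $p\psi$ is a sum of convolutions, each having a flat factor. ∎

As in the harmonic realizations of Kotani–Sunada and Ishiwata, choose an equivariant $C^1$ map $\Phi$ with $\overline{\Phi(x)}=H(x)$. To obtain one, start from any smooth equivariant map, which exists because $G$ is contractible. Then multiply it on the right by a $\Gamma$-invariant lift of its discrepancy from $H$.

Put $K(x,y)=\psi(\Phi(x)^{-1}y)$ and
$$Pu(x)=\int_GK(x,y)u(y)\,dy,\qquad Qv(y)=\int_XK(x,y)v(x)\,dx.$$
Let $a$ be a continuous $\Gamma$-invariant function on $X$, and let $\deg p\le s$. Unfolding and Lemma 6 give
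$$\int_Xa(x)\,p(\Phi(x)^{-1}y)\,K(x,y)\,dx=\int_Ma\cdot\int_Gp\psi\qquad\text{for every }y.\tag{3}$$
Hence the measure $d\sigma=K\,dx\,dy$ has marginals $dx$ and $dy$, and $P,Q$ are the corresponding conditional expectations. Moreover $P\bar y=H$ and $QH=\bar y$. So $QP$ fixes the affine functions of $\bar y$.

Define a $\mathfrak g$-valued covector at $x$ by
$$\theta(x,y)=\operatorname{Ad}(g^{-1})\,\Phi^{-1}d\Phi(x),\qquad g=\Phi(x)^{-1}y.$$
Write $H=\sum H_iY_i$. The entries of $\operatorname{Ad}(g^{-1})$ have degree less than $s$. By (3), the vector
$$E_i=\int_X\langle dH_i,\theta\rangle K(x,y)\,dx\in\mathfrak g$$
is independent of $y$. It projects to $Y_i$, by the definition of the Albanese norm.

Complete $E_1,\dots,E_m$ to an adapted basis $(E_a)$, where $E_a$ is a bracket of length $w_a$ in $E_1,\dots,E_m$. Write $\theta=\sum\theta_aE_a$. The $\theta_a$ are bounded on the support of $K$, and $\theta_i=dH_i$ for $i\le m$. We have
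$$\int_X\langle\theta_i,\theta_a\rangle K\,dx=\delta_{ia}\quad(i\le m),\qquad dPu(x)=\int_G\sum_a\theta_a\,E_au(y)\,K\,dy.\tag{4}$$
The first identity is the definition of $E_i$. The second follows by differentiating $Pu(x)=\int u(\Phi(x)g)\psi(g)\,dg$.

### Energy estimates to second order

Let $u\in C_c^\infty(G)$ and $v\in C_c^1(X)$. Put $Du=(E_au)_a$ and
$$[u]^2=\sum_{i\le m}\|DE_iu\|^2+\sum_{a>m}\|E_au\|^2.$$
We first note that
$$\|v(x)-Qv(y)\|_\sigma+\|DQv\|\le C\|dv\|,\qquad \|u(y)-Pu(x)\|_\sigma\le C\|Du\|,\tag{5}$$
$$\|QPu-u\|\le C[u].\tag{6}$$
Each expression on the left is linear, commutes with $\Gamma$, and vanishes on constants. Its norm over a fundamental domain is bounded by a multiple of the $L^2$ norm of the function on a fixed bounded connected smooth domain. Apply the Poincaré inequality there, and sum over the translates, which have bounded overlap. This gives (5).

For (6), first subtract from $u$ the linear function of $\bar y$ whose $E_i$-derivatives are the means of the $E_iu$ on that domain. By the Poincaré inequality, the full gradient of the difference is controlled by the local version of $[u]$. Then argue as before.

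**Lemma 7.** There is $C_0$ such that
$$\big|\|dPu\|^2-\|\nabla u\|^2\big|\le C_0[u]^2,\tag{7}$$
$$2\langle\nabla Qv,\nabla u\rangle\le\|dv\|^2+\|\nabla u\|^2+C_0[u]^2.\tag{8}$$

*Proof.* Put $\eta=\sum_{i\le m}\theta_iE_iu(y)$ and $\zeta=\sum_{a>m}\theta_aE_au(y)$. By (4),
$$\|\eta\|_\sigma=\|\nabla u\|,\qquad\langle\eta,\zeta\rangle_\sigma=0,\qquad\|\zeta\|_\sigma\le C[u].$$
Given $x$, the conditional expectation of $\eta+\zeta$ is $dPu$, and that of $\eta$ is $\tau=\sum_iP(E_iu)\,dH_i$. Hence $\|dPu-\tau\|\le C[u]$. By (5), also $\|\eta-\tau\|_\sigma\le C[u]$. Therefore
$$\|\nabla u\|^2+\|\zeta\|_\sigma^2-\|dPu\|^2=\|\eta+\zeta-dPu\|_\sigma^2\le C[u]^2,$$
which proves (7).

Since the $H_i$ are harmonic,
$$\langle dv,\tau\rangle=-\sum_i\int v\,\langle dH_i,dP(E_iu)\rangle=-\sum_{i,a}\int v(x)\langle\theta_i,\theta_a\rangle E_aE_iu(y)\,d\sigma.$$
By (5), replacing $v(x)$ by $Qv(y)$ changes this by at most $C\|dv\|[u]$. By (4), the resulting expression is $\langle Qv,Lu\rangle$. So the bilinear form
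$$R(v,u)=\langle\nabla Qv,\nabla u\rangle-\langle dv,dPu\rangle$$
satisfies $|R(v,u)|\le C\|dv\|[u]$. Also, by (6) and (7),
$$R(Pu,u)=\langle QPu-u,Lu\rangle+\|\nabla u\|^2-\|dPu\|^2=O([u]^2).$$
Finally,
$$2\langle\nabla Qv,\nabla u\rangle=\|dv\|^2+\|dPu\|^2-\|d(v-Pu)\|^2+2R(v-Pu,u)+2R(Pu,u).$$
The third and fourth terms sum to at most $C[u]^2$. This proves (8). ∎

### Removing the error

Let $\phi(t)=(\sin t/t)^s$ and $S_r=\phi(r\sqrt L)$. The function $\phi$ is an average of the functions $\cos(at)$ with $|a|\le s$. By (F3), $S_r$ enlarges supports by at most $sr$. It preserves $C_c^\infty(G)$, by subellipticity and because it commutes with $L$.

We have $1-\phi^2\le Ct^2$ and $\phi^2\le(1+ct^2)^{-s}$. The spectral theorem and (F3) give
$$\|S_ru\|^2\ge\|u\|^2-Cr^2\|\nabla u\|^2,\quad\|\nabla S_ru\|\le\|\nabla u\|,\quad\|E_aS_ru\|\le Cr^{1-w_a}\|\nabla u\|.\tag{9}$$
They also give $[u]^2\le C_1\langle(L^2+L^{s+1})u,u\rangle$. Fix $r$ so large that $\phi(rt)^2\big(1+C_0C_1(t^2+t^{2s})\big)\le1$ for all $t$, and put $S=S_r$. Then
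$$\|\nabla Su\|^2+C_0[Su]^2\le\|\nabla u\|^2.\tag{10}$$

By (7) and (10), $\|dPSu\|\le\|\nabla u\|$. Next apply (8) with $u=S^2Qv$, and then (10):
$$2\|\nabla SQv\|^2\le\|dv\|^2+\|\nabla SQv\|^2.$$
Thus $\|\nabla SQv\|\le\|dv\|$.

Conditional expectation gives $\|u\|^2-\|Pu\|^2=\|u-Pu\|_\sigma^2$, and likewise for $Q$. So (5) and (9) yield
$$\|PSu\|^2\ge\|u\|^2-C\|\nabla u\|^2,\qquad\|SQv\|^2\ge\|v\|^2-C\|dv\|^2.$$
Both $PS$ and $SQ$ have bounded propagation. Theorem 4 follows from (2) with $\varepsilon=0$. ∎

## 4. Proof of Theorem 5

The abelian case is (F1). In the other cases it suffices, by symmetry, to bound $f'(g)$ from above when $T=f(g)$ is large.

Following a geodesic and taking nearby orbit points gives a *chain* $g(0)=1,g(1),\dots,g(\lceil T\rceil)=g$ in $\Gamma$ with
$$f(g(t)^{-1}g(t'))\le|t-t'|+C.$$
Cutting the chain into $n$ pieces writes $g$ as a product of $n$ elements of total length at most $T+Cn$.

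### Arbitrary groups

Let $\mathsf H(j,b)$ be the following statement: for every $g\in\Gamma$ there is $h\in\Gamma_jg$ with
$$f'(h)\le f(g)+C(1+f(g))^{1-1/b}.$$
By (F1), $\mathsf H(2,1)$ holds. We show that
$$\mathsf H(j,b)\ \Longrightarrow\ \mathsf H(2j,b')\quad\text{for every }b'>b+\frac j{j-1}.\tag{11}$$
Iterating until $2j>s$, when $\Gamma_{2j}$ is trivial, gives the theorem for every $\alpha<\beta_s$.

Cut $g=g_1\cdots g_n$ with $f(g_i)\le\ell+C$, where $\ell=T/n\ge1$. By $\mathsf H(j,b)$, write $g_i=c_ih_i$ with $c_i\in\Gamma_j$ and $f'(h_i)\le\ell+C\ell^{1-1/b}$. Each $c_i$ has length $O(\ell)$.

Put $p_i=h_1\cdots h_{i-1}$. Let $z_i$ be the class of $p_ic_ip_i^{-1}$ in the free abelian group $\Gamma_j/\Gamma_{2j}$. Consider nonnegative integers $a_i$ satisfying
$$\sum a_i(z_i,1)=\sum(z_i,1).\tag{12}$$
For any such integers, $h=c_1^{a_1}h_1\cdots c_n^{a_n}h_n$ lies in $\Gamma_{2j}g$.

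We use the integer Carathéodory argument of [ES]. Choose a solution of (12) with minimal support $J$. The subset sums of the vectors $(z_i,1)$, $i\in J$, are then distinct. Otherwise two disjoint nonempty subsets would have the same sum, and moving weight from one to the other would reduce the support. By (F2), the coordinates of the $z_i$ are $O(T^s)$. Hence $2^{|J|}\le T^C$, that is, $|J|\le C\log T$.

We have $a_i\le n$ and $c_i\in G_j$. So (F2) gives $f'(c_i^{a_i})\le Cn^{1/j}\ell$, and
$$f'(h)\le T+CT\ell^{-1/b}+CTn^{1/j-1}\log T.$$
Take $\kappa=T^{-1/(b+j/(j-1))}$ and $n=\lceil\kappa^{-j/(j-1)}\rceil$. The error is $O(\kappa T\log T)$, which proves (11).

### Heisenberg groups

Write $g=(\bar g,z(g))$, with product $(v,z)(v',z')=(v+v',z+z'+\frac12v\wedge v')$. Here $\wedge$ is the symplectic form.

**Lemma 8.** If $k\in\Gamma$, $T=f(k)$ is large, and $\gamma\in\Gamma$ is central, then $f(k\gamma)\le T+C(1+|z(\gamma)|/T)$.

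*Proof.* Let $k(t)$ be a chain for $k$. Let $D$ be the maximum of $|\bar k(t)|$, attained at $t_0$. Then $|z(k)|\le CT(1+D)$, so (F2) forces $D\ge cT$. Some element $a$ of a fixed symmetric generating set therefore has $|\bar a\wedge\bar k(t_0)|\ge cT$, with whichever sign we wish. Choose the sign of $z(\gamma)$, and put $j=1+\lfloor|z(\gamma)|/(cT)\rfloor$.

The element
$$a^jk(t)a^{-j}\cdot k(t)^{-1}k=k\cdot(0,\,j\,\bar a\wedge\bar k(t))$$
has length at most $T+Cj$. As $t$ runs from $0$ to $t_0$, the central factor moves in steps of size $O(j)$ and passes $z(\gamma)$. For a suitable $t$, the remaining central error is $O(j)$, and correcting it costs $O(j)$. ∎

For $\mathbb H_{2n+1}$, cut $g$ into $O(T^{1/2})$ pieces of length $O(T^{1/2})$. Using (F1), replace each piece by an element with the same projection whose $f'$-length exceeds the piece's $f$-length by at most $C$. The product $k$ satisfies $\bar k=\bar g$, $f'(k)\le T+CT^{1/2}$ and $|z(k)-z(g)|\le CT^{3/2}$. In particular $f'(k)\asymp T$, and Lemma 8 gives $\alpha=1/2$.

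Now let $G=\mathbb H_3$. For a list $\mathbf g=(g_1,\dots,g_n)$,
$$z(g_1\cdots g_n)=\sum z(g_i)+\tfrac12\sum_{i<j}\bar g_i\wedge\bar g_j.\tag{13}$$
The last term is the signed area of the polygon with edges $\bar g_1,\dots,\bar g_n,-\sum\bar g_i$. Classically, its maximum over all orderings is the area $A(\mathbf g)$ of the convex polygon with these edges. (If three vertices are negatively oriented, exchanging the two blocks between them increases the area.) By reversal, the minimum is $-A(\mathbf g)$.

**Lemma 9.** Suppose that $\ell\ge1$, $f(g_i)=O(\ell)$ and $n=O(\ell)$. Each $g_i$ can be cut into at most four pieces so that the resulting list $\mathbf h$ satisfies
$$\max\Big\{|z(g_1\cdots g_n)|,\ A(\mathbf g)+\sum|z(h_j)|\Big\}\le A(\mathbf h)+C\ell^2.$$

*Proof.* Project each chain to the plane, and let $R$ be its greatest distance from its initial point. If its chord is shorter than $R/2$, cut it at a point realizing $R$. Index the resulting pieces by $i$ and call their chords $v_i$. The $i$-th piece has projected diameter at most $4|v_i|$.

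If $v_i\ne0$, cut the piece again at a point farthest from the line of its chord. Call that distance $d_i$, and put $d_i=0$ if $v_i=0$. Let $W=\sum d_i$.

The $i$-th piece consists of $O(\ell)$ bounded steps inside a strip of width $2d_i$. By (13), the piece and each of its two parts have $|z|\le C\ell(1+d_i)$. So the sum of $|z|$ over all pieces is at most $C\ell W+C\ell^2$, both before and after the second cutting.

Let $K$ and $K'$ be the convex polygons before and after the second cutting. Since $C\ell W\le cW^2+C'\ell^2$, it remains to prove
$$|K|\ge A(\mathbf g),\qquad |K'|\ge|K|+cW^2.\tag{14}$$

Discard the zero chords. Let $v_i=v_i'+v_i''$ be the second cut, and let $n_i$ be the outer normal of $K$ at the edge $v_i$. Let $\Delta_i$ be the possibly degenerate triangle on the base $[0,v_i]$ whose counterclockwise edges are $v_i',v_i'',-v_i$ in some order.

Edges add under Minkowski summation. So $K+\sum\Delta_i$ and $K'+\sum[0,v_i]$ are translates of each other. After translating $K'$, the support functions satisfy
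$$h_{K'}=h_K+\sum\phi_i,\qquad\phi_i=h_{\Delta_i}-h_{[0,v_i]}\ge0.$$
Thus $K\subset K'$. The same reasoning for the first cutting gives the first part of (14). Monotonicity of mixed area gives
$$|K'|\ge V(K,K')\ge|K|+\tfrac12\sum_{i,j}|v_j|\,\phi_i(n_j).$$

The function $\phi_i$ is $8|v_i|$-Lipschitz on the unit circle, and $\phi_i(n_i)=d_i$. Let $J_i$ be the arc centred at $n_i$ of length $d_i/(16|v_i|)$. If $J_j$ meets $J_i$ and $|J_j|\le|J_i|$, then $\phi_i(n_j)\ge d_i/2=8|v_i||J_i|$. Therefore, by Cauchy–Schwarz,
$$\sum_{i,j}|v_j|\phi_i(n_j)\ge4\sum_{i,j}|v_i||v_j||J_i\cap J_j|=4\int_{S^1}\Big(\sum|v_i|1_{J_i}\Big)^2\ge\frac2\pi\Big(\frac W{16}\Big)^2.$$
This proves (14). ∎

To finish, put $\ell=T^{2/3}$ and proceed in three steps.

1. Cut $g$ into $O(T^{1/3})$ pieces of length $O(\ell)$, and refine the list by Lemma 9.
2. Using (F1), replace each piece by an element with the same projection whose $f'$-length exceeds the piece's $f$-length by at most $C$. This leaves $A$ unchanged.
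3. Apply Lemma 9 again, now for $f'$.

We obtain a list $\mathbf k$ of elements of length $O(\ell)$ with
$$\sum\bar k_j=\bar g,\qquad\sum f'(k_j)\le T+CT^{1/3},\qquad|z(g)|+\sum|z(k_j)|\le A(\mathbf k)+C\ell^2.$$
Adjacent transpositions move the signed area from $-A(\mathbf k)$ to $A(\mathbf k)$ in steps of size $O(\ell^2)$. By (13), the product $k$ of the $k_j$ in some order satisfies $|z(k)-z(g)|\le C\ell^2$. In particular $f'(k)\asymp T$. Lemma 8 gives
$$f'(g)\le T+CT^{1/3}+C\ell^2/T\le T+CT^{1/3}.\qquad∎$$

## 5. Proof of Theorem 1

By periodicity, changing the centre changes the radius by a bounded amount. So we may take $x=o$.

Put the stable norm on the span of $E_1,\dots,E_m$, and let $N_G$ be the resulting Carnot–Carathéodory distance from the identity in $G$. Its restriction to $\Gamma$ is an orbit length. The stable norm of this orbit length is $\|\cdot\|_{\rm st}$. Indeed, projection to $V$ preserves the length of horizontal curves, segments lift to horizontal curves, and $\Gamma_2$ is cocompact in $G_2$. Theorem 5 gives
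$$|N_G(\Phi(x))-d(o,x)|\le C(1+d(o,x))^{1-\alpha}.\tag{15}$$

Put $r=\rho^{1-\alpha}$ and
$$a_k(\rho)=\nu_k(B(o,\rho)),\qquad b_k(\rho)=\nu_k(\{N_G<\rho\};L),\qquad c_k(\rho)=\rho^2/\lambda_k^\infty.$$
By dilation, $c_k(\rho)=\nu_k(\{N<\rho\};L_\infty)$. Theorem 4 and (15) give
$$a_k(\rho)\le b_k(\rho+Cr)+C,\qquad b_k(\rho)\le a_k(\rho+Cr)+C.\tag{16}$$

If $s\le2$, the span of $E_1,\dots,E_m$ is the first layer of a stratification, so $b_k=c_k$. For $s\ge3$ we claim that
$$c_k(\rho)\le(1+C\rho^{-\alpha})\,b_k(\rho+Cr)+Cr^2,\tag{17}$$
and that the same holds with $b_k$ and $c_k$ exchanged. Let $Y_a\in\mathfrak g_\infty$ be the class of $E_a$.

*If $G$ is Carnot,* identify it with $G_\infty$ through a stratification. Theorem 5 gives $|N-N_G|\le C(1+N)^{1-\alpha}$. Also $E_i-Y_i=\sum_{a>m}p_{ia}Y_a$ with constant coefficients. Since $\alpha\le1/2$, we have $|p_{ia}|r^{1-w_a}\le C\rho^{-\alpha}$.

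*Otherwise,* identify the two groups through exponential coordinates in the bases $(E_a)$ and $(Y_a)$. The $a$-th coordinate of the group law of $G$ has degree at most $w_a$. Its homogeneous part of degree $w_a$ is the law of $G_\infty$. Hence $E_i-Y_i=\sum_{a>m}p_{ia}Y_a$ with $\deg p_{ia}\le w_a-2$. Since $\alpha\le1/s$, on $\{N\le C\rho\}$ we again have
$$|p_{ia}|r^{1-w_a}\le C\rho^{-1+\alpha(w_a-1)}\le C\rho^{-\alpha}.$$
The distances compare as in [BL]. Take horizontal curves from the identity in the two groups, with the same control and length at most $\rho$. Induction on the weight shows that their $a$-th coordinates are $O(\rho^{w_a})$ and differ by $O(\rho^{w_a-1})$. By (F2), their endpoints are at distance $O(\rho^{1-1/s})$ in either group. So again $|N-N_G|\le C(1+N)^{1-\alpha}$.

In both cases the Haar measures agree. Let $u\in C_c^\infty(\{N<\rho\})$, and form $S_r$ from $L_\infty$. Then $S_ru$ is supported in $\{N_G<\rho+Cr\}$. By (9), its $L$-energy is at most $1+C\rho^{-\alpha}$ times the $L_\infty$-energy of $u$. Now (2) and (9) give (17). The coefficients of $E_i-Y_i$ in the frame $(E_a)$ obey the same bounds, so the exchanged inequality follows in the same way.

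Put $q=1$ if $s\le2$ and $q=r^2$ otherwise. Combining (16) and (17), and using $c_k(\rho\pm Cr)=(1+O(\rho^{-\alpha}))c_k(\rho)$, we obtain
$$|a_k(\rho)-c_k(\rho)|\le C\rho^{-\alpha}c_k(\rho)+Cq.$$
For bounded $\rho$, the lower bound on $a_k$ holds trivially after enlarging $C$. Dividing by $c_k(\rho)$ proves Theorem 1. ∎

## 6. Proof of Theorem 3

We first recall why $\|\cdot\|_{\rm st}\le|\cdot|$, as in [V]. If $\xi\in V^*$ has dual stable norm at most 1, then
$$x\mapsto\inf_\gamma\big(\xi(\bar\gamma)+d(\gamma o,x)\big)$$
is finite, is 1-Lipschitz, and has the same periods as $\xi\circ H$. The harmonic function minimizes energy among functions with these periods. So $|\xi|\le1$.

Let $q:F_{m,s}\to G_\infty$ be the graded surjection sending an orthonormal set of generators to $Y_1,\dots,Y_m$. The set $W=q^{-1}(B_\infty)$ is open and connected. By the norm inequality, it contains the unit ball $B$ of $F_{m,s}$.

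Let $u>0$ be the first eigenfunction of $B_\infty$. On $W$, the function $u\circ q$ is a positive solution of the eigenvalue equation with eigenvalue $\lambda_1^\infty$. By (1), $\lambda_1^\infty\le\lambda_1(\Omega)$ for every bounded open $\Omega\subset W$. Taking $\Omega=B$ proves the bound.

Suppose that $W$ is not contained in the closure of $B$. Choose a bounded connected open set $\Omega$ with $B\subset\Omega\subset W$ that is not contained in that closure. Then $\lambda_1(\Omega)<\lambda_1(B)$. Otherwise the first eigenfunction of $B$, extended by zero, would be a first eigenfunction of $\Omega$, contradicting (F4). So the bound is strict.

If $G\not\cong F_{m,s}$, then $\dim G<\dim F_{m,s}$, so $W$ is unbounded. If the norms differ, there is $v$ with $\|v\|_{\rm st}<1<|v|$, and $\exp v$ lies in $W$ but outside the closure of $B$. Equality therefore forces both stated conditions. The converse holds by definition. ∎

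## 7. Proof of Theorem 2

**Part (a).** Give the closed manifold a long thin finger. That is, take a disc whose boundary has diameter at most 1 and whose centre is at distance at least 2 from the boundary. Lift the disc to $X$, with centre $x$ and a boundary point $x'$. For large $\rho$ we have $B(x,\rho+1)\subset B(x',\rho)$, and so
$$\lambda_1(B(x,\rho+1))\ge\lambda_1(B(x',\rho)).$$
Hence $e(\rho)=o(1/\rho)$ cannot hold at both base points.

**Part (b).** In the spirit of Hedlund's examples, we force a slowly turning geodesic to switch repeatedly between two distant lanes.

### The metric

Let $U_1,U_2,Z=[U_1,U_2]$ be the standard left-invariant fields on $G=\mathbb H_3$. Let $X=G\times\mathbb R/2\pi\mathbb Z$, with circle coordinate $\vartheta$ and base point $o=(1,0)$. Any lattice $\Gamma$ acts on the first factor.

Choose non-overlapping intervals $I_j\subset[0,1/10]$ of lengths $l_j=c_0/(j\log^2(j+1))$, and numbers $0<\varepsilon_j\le l_j^2$. Let $I_j^-$ and $I_j^+$ be the two halves of $I_j$. Let $b(\vartheta)\ge0$ be the sum of bumps of height $\varepsilon_j$ on the intervals $I_j^-$ and $I_j^++\pi$. Each bump is a rescaled copy of one smooth compactly supported function, and equals its height on the middle half of its interval. Note that $b(\vartheta)b(\vartheta+\pi)=0$.

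Put $\Sigma(\rho)=\sum_j\min(1,\rho l_j\varepsilon_j)$. Then $\Sigma(\rho)\to\infty$ and $\Sigma(\rho)=O(\rho^{1/3})$. We use two choices of heights.

* If $\varepsilon_j=l_j^2/\log(j+2)$, then $b$ is $C^2$ and $\Sigma(\rho)\ge c\rho^{1/3}(\log\rho)^{-3}$ for large $\rho$.
* If $\varepsilon_j=e^{-1/l_j}$, then $b$ is $C^\infty$.

It suffices to prove that $e(\rho)\ge(c\Sigma(\rho)-C)/\rho$ for the following metric.

For a covector $\xi$ with $(\xi(U_1),\xi(U_2))=p(\cos\phi,\sin\phi)$, set
$$|\xi|^2=p^2\big(1-b(\vartheta)-\tfrac12\sin^2(\phi-\vartheta)\big)+\xi(Z)^2+\xi(\partial_\vartheta)^2.$$
This is a positive definite quadratic form, so it defines a metric. The projection to the Euclidean plane is 1-Lipschitz. Horizontal motion in direction $\phi$ has Euclidean cost at one of the levels $\vartheta=\phi$ and $\vartheta=\phi+\pi$. So the stable norm is Euclidean.

The projection to the plane is harmonic, so we take $\Phi$ to be the projection to $G$. In step 2, the condition $\int\bar g\,\psi=0$ gives $\int\operatorname{Ad}(g^{-1})\psi=\mathrm{id}$. Hence $E_1,E_2$ span the same plane as $U_1,U_2$. Thus $L=L_\infty$, and $N_G=N$ is the standard Carnot–Carathéodory distance.

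### Loss of distance

We use the classical description of $N$. It is smooth off the centre and locally Lipschitz off the identity. Off the centre, $(U_1N,U_2N)=(\cos\phi,\sin\phi)$ for a dilation-invariant angle $\phi$, and $|ZN|\le C/N$. Horizontal lifts of circular arcs that turn by less than $2\pi$ are unique minimizers. Along those issuing from the identity, $\phi$ is the direction of the velocity.

Along a unit-speed curve in $X$, off the centre,
$$\dot N\le\tfrac12(1-\dot\vartheta^2)+\tfrac12|dN|^2\le1+CN^{-2}-\tfrac14\mathcal D,\qquad \mathcal D=\dot\vartheta^2+b(\vartheta)+\sin^2(\phi-\vartheta).\tag{18}$$
The local Lipschitz bound $\dot N\le1+CN^{-2}$ extends across the centre. It gives $N(\Phi(x))\le d(o,x)+C$ for all $x$.

Let $q$ be the endpoint of the unit-length horizontal circular arc from the identity whose direction turns from $-1$ to $2$. Write $\delta_t$ for the dilations. Suppose that $\rho\to\infty$ and $\delta_{1/\rho}\Phi(x)\to q$. By (15), periodicity and the Arzelà–Ascoli argument, the rescaled minimizing geodesics from $o$ to $x$ subconverge uniformly to a minimizer from $1$ to $q$. By uniqueness, the limit is this arc.

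Consequently $q$ has an open neighbourhood $O$ with the following property. Let $\rho$ be large and $\delta_{1/\rho}\Phi(x)\in O$. On the part $t\ge\rho/6$ of a minimizing geodesic from $o$ to $x$, the curve avoids the centre, $N\ge c\rho$, $|\dot\phi|\le C/\rho$, and $\phi$ crosses $[0,1/10]$.

Choose non-overlapping time intervals during which $\phi$ crosses $I_j$ while remaining in $I_j$. We claim that on the $j$-th interval
$$\int\mathcal D\,dt\ge c\min(1,\rho l_j\varepsilon_j).\tag{19}$$

Suppose first that $\operatorname{dist}(\vartheta,\phi+\pi)\ge1/2$ whenever $\phi$ is in the middle quarter of $I_j^-$. At such times, either $b(\vartheta)=\varepsilon_j$ or $\operatorname{dist}(\vartheta,\phi)\ge l_j/16$. Either way $\mathcal D\ge c\varepsilon_j$. These times have measure at least $c\rho l_j$, so (19) holds.

The same argument applies if $\operatorname{dist}(\vartheta,\phi)\ge1/2$ whenever $\phi$ is in the middle quarter of $I_j^+$.

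In the remaining case, $\vartheta-\phi$ travels between the $1/2$-neighbourhoods of $0$ and $\pi$, while $\phi$ stays in $[0,1/10]$. Then $\int\mathcal D\ge2\int|\dot\vartheta\sin(\phi-\vartheta)|\ge c$. This proves (19).

Integrate (18) over $t\ge\rho/6$, and use $N\le t+C$ at $t=\rho/6$. We obtain
$$N(\Phi(x))\le d(o,x)+C-c\Sigma(\rho)\qquad\text{whenever }\delta_{1/\rho}\Phi(x)\in O.\tag{20}$$

### Effect on the eigenvalue

Fix a compact neighbourhood $O'\subset O$ of $q$, and put
$$\Omega_\tau=B_\infty\setminus\big(O'\cap\{N\ge1-\tau\}\big).$$
For large $\rho$, (20) and the global bound $N\le d+C$ give $\Phi(B(o,\rho))^+\subset\delta_{\rho+C}\Omega_\tau$ with $\tau=c\Sigma(\rho)/\rho$. By Theorem 4,
$$\nu_1(B(o,\rho))\le(\rho+C)^2\nu_1(\Omega_\tau)+C.$$
It therefore remains to show that, for small $\tau$,
$$\lambda_1(\Omega_\tau)\ge\lambda_1^\infty+c\tau.\tag{21}$$

Choose $i$ with $U_iN(q)\ne0$. Near $q$, take coordinates $(t,\xi)$ with $t=1-N$ and $U_i\xi=0$. Work in a box $[0,t_0]\times D\subset O'$, where $D$ is a closed disc. In this box $|\nabla f|\ge c|\partial_tf|$ for every $f$.

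Let $u>0$ be the normalized first eigenfunction of $B_\infty$. Choose a smooth $\chi\ge0$ on $D$ that vanishes on a smaller disc $D'$ and is at least $t_0$ on $\partial D$. For large $\kappa$, the Hopf barrier $w=e^{\kappa(t-\chi(\xi))}-1$ satisfies $Lw<0$ in the box. It is nonpositive on every face except $t=t_0$, where $\epsilon w\le u$ for small $\epsilon>0$. Since $L(u-\epsilon w)>0$, the function $u-\epsilon w$ has no interior minimum. Hence $u\ge\epsilon w\ge ct$ on $(0,t_0)\times D'$.

Let $\varphi\in C_c^\infty(\Omega_\tau)$ have norm 1, and put $f=\varphi/u$. In the box, $f$ vanishes for $t\le\tau$. By Cauchy–Schwarz,
$$f(t,\xi)^2\le\tau^{-1}\int_0^{t_0}t'^2|\partial_tf(t',\xi)|^2dt'.$$
With $\Pi=(t_0/2,t_0)\times D'$, identity (1) now gives
$$\|\nabla\varphi\|^2-\lambda_1^\infty=\int u^2|\nabla f|^2\ge c\tau\int_\Pi\varphi^2.$$
The eigenvalue $\lambda_1^\infty$ is simple and isolated. So either the left side exceeds a fixed positive constant, or $\varphi$ is so close to $\pm u$ in $L^2$ that $\int_\Pi\varphi^2\ge c$. In both cases the left side is at least $c\tau$. This proves (21), and with it Theorem 2. ∎

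## References

[Bo] J.-M. Bony, Principe du maximum, inégalité de Harnack et unicité du problème de Cauchy pour les opérateurs elliptiques dégénérés, *Ann. Inst. Fourier* 19 (1969).

[BL] E. Breuillard, E. Le Donne, On the rate of convergence to the asymptotic cone for nilpotent groups and subFinsler geometry, *Proc. Natl. Acad. Sci. USA* 110 (2013).

[Bu] D. Burago, Periodic metrics, *Adv. Soviet Math.* 9 (1992).

[CG] M. Carfagnini, M. Gordina, Dirichlet sub-Laplacians on homogeneous Carnot groups: spectral properties, asymptotics, and heat content, arXiv:2202.10410.

[CS] F. Cerocchi, A. Sambusetti, Quantitative bounded distance theorem and a Margulis' lemma for $\mathbb Z^n$-actions, with applications to homology, *Groups Geom. Dyn.* 10 (2016).

[ES] F. Eisenbrand, G. Shmonin, Carathéodory bounds for integer cones, *Oper. Res. Lett.* 34 (2006).

[ERS] A. F. M. ter Elst, D. W. Robinson, A. Sikora, Heat kernels and Riesz transforms on nilpotent Lie groups, *Colloq. Math.* 74 (1997).

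[Gi] V. Gianella, *On the asymptotics of the growth of nilpotent groups*, thesis, ETH Zürich, 2017.

[Gu] Y. Guivarc'h, Croissance polynomiale et périodes des fonctions harmoniques, *Bull. Soc. Math. France* 101 (1973).

[KLS] C. Kenig, F. Lin, Z. Shen, Estimates of eigenvalues and eigenfunctions in periodic homogenization, *J. Eur. Math. Soc.* 15 (2013).

[Kr] S. Krat, Asymptotic properties of the Heisenberg group, *J. Math. Sci.* 110 (2002).

[LNT] E. Le Donne, S. Nicolussi Golo, A. Tettamanti, Quantitative versions of Pansu Asymptotic Theorem and of Mitchell Tangent Theorem, arXiv:2601.21509.

[S] A. Sikora, Riesz transform, Gaussian bounds and the method of wave equation, *Math. Z.* 247 (2004).

[T] K. Tashiro, On the speed of convergence to the asymptotic cone for non-singular nilpotent groups (2022).

[V] C. Vernicos, The macroscopic spectrum of nilmanifolds with an emphasis on the Heisenberg groups, *Comment. Math. Helv.* 80 (2005), 293–315; arXiv:math/0210393.
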